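# Optical gap of the out-of-phase mode in dimerized bosonic bilayers: exact bounds and role of superfluidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional bilayer of dipolar bosons is considered at strong interlayer coupling $U_0$ and finite density. We prove that the out-of-phase (antisymmetric) dynamic structure factor has a gap, uniformly in the system size and the wavenumber. At zero temperature the spectral weight below the gap is exactly zero. At finite temperature it is exponentially small. For $U_0\to\infty$ the gap is asymptotic to the vibration quantum of a dimer, which is much smaller than the dimer binding energy, and the $f$-sum rule concentrates at this frequency. At any finite temperature in the range considered, the counterflow superfluid fraction vanishes in the thermodynamic limit. The inlayer superfluid fraction $\gamma_s$ is nevertheless at least $1/2$ in the ground state. The proportionality between $\gamma_s$ and the weight of the acoustic out-of-phase branch, observed in simulations, is therefore not a general law of the model.

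## I. Introduction

Dipoles polarized perpendicular to two parallel planes repel within a layer and attract across the layers at short distances. At small layer spacing they form dimers. Quantum Monte Carlo studies find a transition from two superfluids to a paired phase [1–3].

Filinov [4] reconstructed the dynamic structure factor from finite-temperature simulations with about 160 particles. He found an optical (gapped) out-of-phase branch in the dimer gas, and an acoustic branch whose weight grows linearly with $\gamma_s$. Astrakharchik *et al.* [5] found a gapped out-of-phase spectrum in the ground state of the pair superfluid. They identified its threshold at small spacing with the dimer binding energy. Both studies rely on numerical inversion of a Laplace transform in a finite box. They cannot exclude a weak low-frequency continuum, or a gap that closes with system size. Hydrodynamic sum-rule arguments describe the phase with two superfluids [6]. For classical electron-hole bilayers, the gap has been compared with the orbital frequency of a pair within the quasilocalized charge approximation [7].

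Rigorous pairing gaps are known for the attractive Hubbard model [8,9]. They concern excitations that change the population of a component. A density probe conserves both populations, so the gap studied here is not protected by a conserved number. It must also coexist with in-phase phonons. We know of no earlier proof of such a gap for a translationally invariant continuum gas.

Here we prove the gap for the Hamiltonian of Ref. [4], with the full dipolar core and tail, and determine its asymptotic value. The idea is to freeze the motion of the dimer centers and treat the layer index as an Ising variable. This adapts Wolff's embedding [10] and the Edwards–Sokal representation [11] to world lines. No assumption is made on whether the dimers form a normal fluid, a superfluid or a crystal.

Section II defines the model and Sec. III states the result. Section IV shows that broken or colliding dimers are rare. Section V derives the spectrum and the superfluid response. Two auxiliary estimates are given in the Appendix.

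## II. Model of dipolar bilayer

The bosons have mass $m$ and dipole moment $p$, and the layers are a distance $z$ apart. We set $\hbar=m=z=k_B=1$ and write $g=U_0=mp^2/\hbar^2z$. Particle $i$ has a position $x_i$ in a periodic square of side $L$ and a layer index $\sigma_i=\pm1$, called its *color*. The potentials for equal and opposite colors are

$$V_{11}=\frac1{r^3},\qquad V_{12}=\frac{r^2-2}{(r^2+1)^{5/2}}=-2+6r^2+O(r^4).\tag{1}$$

They are summed over periodic images, and distances refer to the nearest image. On the two-component Bose Fock space,

$$K=K_0+U-\mu N,\qquad K_0=-\tfrac12\sum_i\nabla_i^2,\qquad U=g\Big(N+\sum_{i<j}V_{ij}\Big).\tag{2}$$

The term $gN$ only shifts the chemical potential. We use the grand canonical ensemble, with $Z=\operatorname{Tr}e^{-\beta K}$, $T=1/\beta$ and inlayer density $\rho=\langle N\rangle/2L^2$. Zero temperature means $\beta\to\infty$ at fixed $\mu$ and $L$. By Eq. (1), the harmonic frequency of a dimer is

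$$\omega_0=\sqrt{24g}.$$

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $g$ is large.

## III. Density and superfluid response

Let $n_q=\sum_i\sigma_ie^{iq\cdot x_i}$. The antisymmetric structure factor $S_-=S_{11}-S_{12}$ is defined by

$$G(q,\tau)=\langle n_q(\tau)n_{-q}(0)\rangle=\langle N\rangle\int d\omega\,e^{-\tau\omega}S_-(q,\omega).\tag{3}$$

The winding vectors $W_1,W_2$ of the two layers give the superfluid fractions [12]

$$f_\pm=\frac{L^2\langle(W_1\pm W_2)^2\rangle}{2\beta\langle N\rangle},\qquad \gamma_s=\frac{L^2\langle W_1^2\rangle}{2\beta\langle N_1\rangle}=\frac{f_++f_-}2 .\tag{4}$$

**Theorem.** There are absolute constants $g_*,c,C$ such that the following holds whenever

$$g\ge g_*,\qquad 0<\rho\le g^{-1/3},\qquad T\le\frac{\sqrt g}{\ln g},\qquad L\ge g^{1/5}.\tag{5}$$

Put $\lambda_g=\ln\ln g/\ln g$ and $\Delta=\omega_0(1-C\lambda_g)$.

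**(a)** For $T>0$ and every $q$ and $\omega$,

$$\int_{-\infty}^{\omega}d\omega'\,S_-(q,\omega')\le\frac1{2\rho}\,e^{-(\Delta-\omega)/2T}.\tag{6}$$

At $T=0$, $S_-(q,\omega)$ vanishes for all $\omega<\Delta$.

**(b)** At $T=0$ and $0<|q|\le1$, the lowest frequency in $S_-(q,\omega)$ lies between $\Delta$ and $\omega_0+C$. For every $\alpha>0$, frequencies above $(1+\alpha)\omega_0$ carry at most a fraction $C\lambda_g/\alpha$ of the $f$-sum.

**(c)** For $T>0$,

$$f_-\le C\rho^{-1}(\beta\omega_0)^{1/2}L\,e^{-cL/g^{1/8}}.$$

At $T=0$, $\gamma_s\ge1/2$.

In the variables of Ref. [4], $g=D/d$ and $\rho z^2=d^2$. Conditions (5) thus hold for any fixed coupling $D$ and reduced temperature once the spacing $d$ is small. The gap is then asymptotic to $\sqrt{24D/d^5}$ in the energy unit of that paper.

Appendix A shows that (5) implies $\mu\le\kappa\sqrt g$ with an absolute constant $\kappa$. The upper bound on the density is used only in this form.

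## IV. Thermodynamic properties of the dimer phase

### A. Interaction energy

Let $r_i$ be the distance from particle $i$ to the nearest particle of opposite color, with $r_i=\infty$ if there is none. We measure the deviation from a gas of isolated tight dimers by

$$b_i=\min(1,r_i^2)+\sum_{j\ne i,\ \sigma_j=\sigma_i}|x_i-x_j|^{-3}.$$

**Lemma 1.** Every configuration satisfies $U\ge cg\sum_ib_i$.

*Proof.* We first use the standard stability argument [13]. The function $w=-V_{12}$ has the nonnegative Fourier transform $2\pi qe^{-q}$, and its periodization obeys $w(0)\le2$. Hence $\sum_{i<j}\sigma_i\sigma_jw_{ij}\ge-N$. Since $V_{11}+V_{12}\ge1/(2r^3)$,

$$U\ge g\sum_{i<j,\ \sigma_i=\sigma_j}(V_{11}+V_{12})\ge\frac g2\sum_{i<j,\ \sigma_i=\sigma_j}|x_i-x_j|^{-3}.\tag{7}$$

Next, join particles of opposite color by an edge if their distance is at most 3. Let $d_i$ be the degrees of this graph, and $m_j$ the number of other particles of color $\sigma_j$ within distance 6 of $x_j$. Every edge $ij$ satisfies $d_i\le m_j+1$. Therefore

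$$\sum_id_i\le\sum_{\rm edges}\Big(\frac{d_i}{d_j}+\frac{d_j}{d_i}\Big)\le\sum_{j:\,d_j\ge1}(m_j+1),$$

which gives

$$\sum_i(d_i-1)_+\le\sum_jm_j .\tag{8}$$

Finally, $V_{12}\ge-2/(1+r^2)$, and $V_{12}>0$ for $r>\sqrt2$. It follows that

$$U/g\ge\sum_i\big[\tfrac12\min(1,r_i^2)-(d_i-1)_+\big].$$

By (7) and (8), the subtracted sum is at most $CU/g$. Together with (7), this proves the lemma. ∎

Divide the box into squares $Q$ with centers $c_Q$ and side $\ell\in[g^{1/8},2g^{1/8}]$. Let $Q^*$ be the disc of radius $10\ell$ around $c_Q$, let $N_Q$ be the number of particles in $Q^*$, and set

$$h_Q=\sqrt g\sum_{x_i\in Q^*}b_i .$$

If $Q^*$ holds $k\ge2$ particles of one color, divide it into at most $k/2$ cells of diameter at most $C\ell/\sqrt k$. At least $k/2$ of these particles share a cell with another, so $\sum b_i\ge ck^{5/2}\ell^{-3}$. Since $\ell^3\le\sqrt g$,

$$N_Q^{5/2}\le C(1+h_Q).\tag{9}$$

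The same bound holds with $Q$ in place of $Q^*$.

### B. Local free energy

The next estimate has an error proportional to the perturbed area and independent of $L$.

**Lemma 2.** For every set $S$ of squares and $0\le\theta\le1$,

$$\operatorname{Tr}\exp\Big[-\beta\Big(K-\theta c\sqrt g\sum_{Q\in S}h_Q\Big)\Big]\le Z\,e^{\theta C\beta\sqrt g\,|S|}.\tag{10}$$

*Proof.* The logarithm of the trace is convex in $\theta$, so it suffices to take $\theta=1$. We use localization in Fock space [14], with a rule that removes particles near $S$ and never separates an attracting pair.

*Removal rule.* Let $\delta(x)=\operatorname{dist}(x,S)/\ell$ and $p(x)=\frac12e^{-\delta(x)}$. Fix a smooth function $\vartheta(r)$ equal to $0$ for $r\le2$ and to $\pi/2$ for $r\ge3$. Given a configuration $X$, make the following independent choices:

- Particle $i$ is a *seed* with probability $p(x_i)$.
- Each opposite-color pair at distance $r$ is *tied* with probability $\cos^2\vartheta(r)$.

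The removed set $A$ consists of the seeds and all particles connected to them by ties. Denote its law by $P(A|X)$ and the average over these choices by $\mathsf E$.

To control the entropy of $A$, tile the box with cells of side between $1/2$ and $1$. Group the cells occupied by $A$ into components, joining cells at distance at most 3. Define

$$u(A)=\sqrt g\Big(|A|+\sum_{\rm components}\min\delta\Big),\qquad K'=K_0+u,$$

where each minimum is taken over the cells of the component.

The map $(J\Psi)(X\setminus A;A)=\sqrt{P(A|X)}\,\Psi(X)$ is an isometry of Fock space into its tensor square. Since $\sum_AP(A|X)=1$, the cross terms in the kinetic energy cancel, and

$$K=J^\dagger(K\otimes1+1\otimes K')J+R,\tag{11}$$

$$R=\mathsf E\big[U(X)-U(X\setminus A)-\mu|A|-u(A)\big]-\tfrac12I,\qquad I=\sum_A\big|\nabla\sqrt{P(A|X)}\big|^2 .$$

*Bound on $R$.* Let $\nu$ be the number of seeds and $b(A)=\sum_{i\in A}b_i(X)$. Let $e(A)$ count the edges of the graph in Lemma 1 with exactly one end in $A$. Opposite-color pairs separated by the removal have $r>2$, so they repel. Moreover, $V_{12}\ge c$ on $[2,3]$. Lemma 1 applied to $A$ therefore gives

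$$U(X)-U(X\setminus A)\ge cg\,[\,b(A)+e(A)\,].$$

Every connected component of the graph on $A$ contains a seed. A component with $k$ vertices has $\sum(d_i-1)\ge k-2$. By (8) applied to $A$, both $|A|$ and the number of edges inside $A$ are at most $2\nu+Cb(A)$. Every component of occupied cells also contains a seed, so

$$u(A)\le\sqrt g\Big(|A|+\sum_{\rm seeds}\delta(x_i)\Big).$$

To estimate $I$, reveal the seeds first. Then reveal, one at a time, the ties that touch the part of $A$ found so far. Refining the outcomes in this way can only increase $I$, by the Cauchy–Schwarz inequality. Splitting an amplitude $F$ into $F\cos\vartheta$ and $F\sin\vartheta$ adds $F^2|\nabla\vartheta|^2$ to $I$. Each seed decision thus adds at most $p(x_i)$, and each examined edge adds at most $C$ times the probability of examining it. Hence

$$I\le C\,\mathsf E[\nu+b(A)+e(A)].$$

For large $g$, the gain $cg[b(A)+e(A)]$ absorbs all losses proportional to $b(A)$ or $e(A)$. As $A$ contains the seeds,

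$$R\ge\sqrt g\sum_ip(x_i)\big[c\sqrt g\,b_i-C(1+\delta(x_i))\big].$$

Keep half of the positive term. By (9), the rest of the sum, restricted to a square with $k$ particles and $\delta=\delta(c_Q)$, is at least

$$e^{-\delta}\big[ck^2-C-C(1+\delta)k\big]\ge-Ce^{-\delta}(1+\delta)^2 .$$

The sum of these errors over all squares is at most $C|S|$. We have $p\ge c$ on every $Q^*$ with $Q\in S$, and the discs have bounded overlap. Thus

$$R\ge c\sqrt g\sum_{Q\in S}h_Q-C\sqrt g\,|S|.\tag{12}$$

*Entropy of the removed particles.* Impose Neumann conditions on the small cells, which lowers $K_0$. The kinetic trace for $k$ bosons in a cell is at most $[C(1+T)]^k$. Each particle then carries a factor

$$y=C(1+T)e^{-\beta\sqrt g}\le Cg^{-1/2}.$$

At most $C^k$ connected occupation patterns with $k$ particles contain a given cell. Root each component at its cell nearest to $S$ and sum over components independently. This gives

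$$\ln\operatorname{Tr}e^{-\beta K'}\le\sum_{\rm cells}e^{-\min\delta}\sum_{k\ge1}(Cy)^k\le Cy\ell^2|S|\le C|S|.$$

Equations (11) and (12) and the min-max principle now yield (10). ∎

### C. Typical world lines

We pass to the Feynman–Kac representation. Divide the imaginary-time circle into an even number $n$ of slabs of length $\tau_0=\beta/n$, such that

$$M=\omega_0\tau_0\in\big[\tfrac1{20}\ln g,\ \tfrac1{10}\ln g\big].$$

This is possible by (5). Set $s=M\sqrt{\tau_0}$, which is of order $g^{-1/4}\ln^{3/2}g$. A *block* $B$ is a square $Q$ times a slab. Let $H_B$ be the time average of $h_Q$ over that slab.

Let $y_i=(10\ell-|x_i-c_Q|)_+$ be the depth of particle $i$ inside $Q^*$. Define

$$F_1=\max_i\min(1,y_i,r_i),\qquad F_2=\max_{i\ne j,\ \sigma_i=\sigma_j}\min(1,y_i,y_j),\qquad F_3=\max_iy_i,$$

with empty maxima equal to zero. A block is *fast* if one of these functions varies by more than $s$ during the slab. It is *bad* if it is fast or $H_B>M^2$, and *good* otherwise. Put

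$$Y_B=1+H_B+e^M\,\mathbf 1(B\text{ bad}).$$

**Lemma 3.** For every set $\mathcal S$ of blocks, $\big\langle\prod_{B\in\mathcal S}Y_B^{20}\big\rangle\le C^{|\mathcal S|}$. Moreover, $\langle N_Q^{5/2}\rangle\le C$.

*Proof.* Let $S_k$ be the squares of $\mathcal S$ in slab $k$. Hölder's inequality for traces gives

$$\Big\langle e^{\sum_{B\in\mathcal S}H_B}\Big\rangle\le\prod_k\Big[Z^{-1}\operatorname{Tr}e^{-\beta(K-\tau_0^{-1}\sum_{Q\in S_k}h_Q)}\Big]^{1/n}\le e^{C|\mathcal S|}.\tag{13}$$

The last step is Lemma 2 with $\theta=1/(c\sqrt g\,\tau_0)\le1$. Jensen's inequality then gives $\langle h_Q\rangle\le C$, and (9) proves the second claim.

Appendix B shows that, for every set $\mathcal S'$ of blocks,

$$\operatorname{Prob}(\text{all blocks of }\mathcal S'\text{ are fast})\le e^{-cM^2|\mathcal S'|}.\tag{14}$$

For large $M$ we have $Y_B^{20}\le Ce^{H_B/2}[1+e^{20M}\mathbf 1(B\text{ fast})]$. The first claim follows from the Cauchy–Schwarz inequality, (13) and (14). ∎

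**Lemma 4.** Suppose that a particle comes within $5\ell$ of $c_Q$ during a good block. Then it has an opposite-color partner within distance $2s$ throughout the slab. Both stay within $6\ell$ of $c_Q$, and all other particles stay at least $9\ell$ from $c_Q$.

*Proof.* At some time $h_Q\le M^2$. At that time every particle in $Q^*$ has $r_i\le Mg^{-1/4}\le s$. No two of them have the same color, because $\sqrt g\,(20\ell)^{-3}>M^2$. Since the block is not fast,

$$F_1\le2s,\qquad F_2\le s,\qquad F_3\ge5\ell-s$$

at all times. The deepest particle therefore always has a partner within $2s$. Any third particle shares a color with one of these two, so its depth is at most $s$. By continuity, the pair consists of the same two world lines throughout the slab. ∎

## V. Excitation spectrum of the antisymmetric mode

### A. Layer index as an Ising variable

Let $X_k$ be the set of positions at time $k\tau_0$. The Bose path integral integrates over these sets and sums over their colorings. It then sums over color-preserving bijections $X_k\to X_{k+1}$ and joins matched points by Brownian bridges.

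Consider two bridges of opposite color in one slab. Let $\xi(\tau)$, $0\le\tau\le\tau_0$, be the position of the $+$ particle relative to the $-$ particle. Define

$$e_+(\tau)=\frac{\sinh\omega_0\tau}{\sinh M},\qquad e_-(\tau)=e_+(\tau_0-\tau),$$

so that $e_++e_-\le1$. Order the initial points $x,y$ and the final points $x',y'$ by a rule that depends only on positions. Put $v=x-y$ and $v'=x'-y'$. Then

$$\xi=\sigma_x\,(e_-v+\eta)+\sigma_{x'}\,e_+v'\tag{15}$$

defines a path $\eta$ that vanishes at both ends. We call the two bridges a *dimer* if:

1. no third point of $X_k$ is within distance 1 of $x$ or $y$;
2. $|v|$, $|v'|$ and $\sup|\eta|$ are at most $4s$;
3. the path of their midpoint has diameter at most $12\ell$.

Paths are lifted continuously to the plane in these conditions. By condition 1, a bridge belongs to at most one dimer. All other bridges are *single lines*. Lemma 4 shows that **single lines visit only bad blocks**.

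We now condition on the *skeleton*, which consists of:

- the uncolored sets $X_k$ and the uncolored single lines;
- the four endpoints, the midpoint path and $\eta$ of every dimer;
- the product $\sigma_x\sigma_y$ for all points $x,y$ of the same $X_k$ at distance at most 1.

A coloring is *allowed* if it has the recorded products and gives equal colors to the two ends of every single line. Through (15), each allowed coloring defines a path configuration.

This configuration has the same skeleton. Conditions 1–3 are unchanged for each dimer. For two single lines that start close together, the relative color is recorded and the conditions are invariant under $\xi\to-\xi$. Note that a dimer imposes no constraint between $\sigma_x$ and $\sigma_{x'}$.

For each dimer, absorb the harmonic factor $\exp(-6g\int\xi^2d\tau)$ into the Wiener measure of $\xi$. This produces an even Gaussian measure for $\eta$, independent of the endpoints, times the oscillator kernel

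$$\text{const}\times\exp\Big\{-\frac{\omega_0}{4\sinh M}\big[(v^2+v'^2)\cosh M-2\sigma_x\sigma_{x'}\,v\cdot v'\big]\Big\}.\tag{16}$$

The reference measures of the midpoint paths and single lines do not depend on colors. Given the skeleton, the colors therefore form an Ising model. Its energy consists of the last term of (16) and the remaining potential energy.

We group this energy into *links* $e=(B,B')$. These are unordered pairs of blocks in one slab, with $B=B'$ permitted. Call dimers and single lines *units*, and locate a dimer at its midpoint.

The term $\Phi_e$ contains the interaction between distinct units, integrated over the times when one is in $Q$ and the other in $Q'$. For $B=B'$ it also contains the coupling in (16) and the anharmonic internal energy of every dimer whose midpoint starts in $Q$.

An allowed coloring has conditional weight proportional to $\prod_ee^{-\Phi_e}$. Each $\Phi_e$ depends only on the endpoint colors of its contributing units. It is unchanged when all these colors are reversed.

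### B. Cluster representation and the gap

Let $m_e$ be the minimum of $e^{-\Phi_e}$ over allowed colorings. Following Ref. [11], given the colored paths, declare the links *active* independently with probabilities

$$1-m_ee^{\Phi_e}\le\operatorname{osc}\Phi_e .$$

Here $\operatorname{osc}$ is the maximum minus the minimum over allowed colorings. The joint weight of colors and links is

$$\prod_{\rm inactive}m_e\prod_{\rm active}\big(e^{-\Phi_e}-m_e\big).$$

Form *clusters* of points by joining the recorded pairs, the two ends of each single line, and all endpoints of the units contributing to an active link. Reversing the colors in one cluster preserves the joint weight. Colors in different clusters are therefore uncorrelated, and

$$G(q,\beta/2)\le\Big\langle\sum_{x\in X_0}\sum_{x'\in X_{n/2}}\mathbf 1(x,x'\text{ in one cluster})\Big\rangle .\tag{17}$$

*Probability of a link.* Call a link *marked* if it is active, or if it equals $(B,B)$ with $B$ bad. Given the paths, marks are independent. With $R=|c_Q-c_{Q'}|$, their conditional probabilities obey

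$$\operatorname{Prob}(e\text{ marked}\mid\text{paths})\le\varepsilon\,(1+R/\ell)^{-4}\,Y_BY_{B'},\qquad\varepsilon=CM^3e^{-M}.\tag{18}$$

There are three cases. We use $e^{-M}\ge g^{-1/10}$ throughout.

(i) Let $R\le3\ell$ and let $B$ be bad. Then $Y_B\ge e^M$, and the right side of (18) exceeds 1.

(ii) Let $R\le3\ell$ and let $B$ be good. By Lemma 4, $\Phi_e$ contains no interaction between distinct units and at most one internal term. For that dimer, $|\xi|\le8s$ in every allowed coloring. Equations (1) and (16) give

$$\operatorname{osc}\Phi_e\le\frac{16\,\omega_0s^2}{\sinh M}+Cg\tau_0\big(s^4+s^2L^{-5}\big)\le CM^3e^{-M}.$$

The term with $L^{-5}$ comes from the periodic images.

(iii) Let $R>3\ell$. At large distance, $|V_{11}-V_{12}|\le Cr^{-5}$ and $|\nabla V_{11}|\le Cr^{-4}$. A change of coloring moves each particle by at most $Cs\le1/\ell$. It therefore changes the interaction of two units by at most $Cg\ell^{-1}R^{-4}$. By (9),

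$$\operatorname{osc}\Phi_e\le\frac{Cg}{\ell R^4}\int N_QN_{Q'}\,d\tau\le CMg^{-1/8}(\ell/R)^4\,Y_BY_{B'}.$$

This completes the proof of (18).

*Chains of links.* A point of $X_k$ is *near* a link in slab $k-1$ or $k$ if it lies within $14\ell$ of the center of one of the link's squares. Two links are *adjacent* if their slabs are equal or consecutive and they have squares with centers within $30\ell$.

Every connection used to build a cluster can be followed along marked links:

- A single line visits only bad blocks. Their diagonal links form a chain between its ends. This chain is adjacent to every link to which the line contributes.
- The four ends of a dimer are near every link to which it contributes.
- A recorded pair is either near a marked diagonal link or, by Lemma 4, is isolated from all other points of $X_k$. In the second case it shifts the connection by at most 1, which the adjacency distance allows.

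Thus, if $x\in X_0$ and $x'\in X_{n/2}$ are in one cluster, a chain of adjacent marked links runs from near $x$ to near $x'$. It has $j\ge n/2$ links.

In a shortest such chain the links are distinct, and each block belongs to at most two of them. The factors $Y$ from (18) then multiply to at most $\prod_BY_B^4$, over at most $2j$ blocks. Let $x\in Q$ and $x'\in Q'$. Hölder's inequality with exponents $5/2$, $5/2$, $5$ and Lemma 3 give

$$\Big\langle N_Q(0)\,N_{Q'}(\beta/2)\prod_BY_B^4\Big\rangle\le C^j .$$

The factor $(1+R/\ell)^{-4}$ is summable over squares in two dimensions. Summing over each successive link therefore costs at most $C\varepsilon$. Given the last link, there are at most $C$ choices of $Q'$. Equation (17) becomes

$$G(q,\beta/2)\le\frac{L^2}{\ell^2}\sum_{j\ge n/2}(C\varepsilon)^j\le L^2\big(CM^3e^{-M}\big)^{n/2}\le L^2e^{-\beta\Delta/2}.\tag{19}$$

The last step uses $nM=\beta\omega_0$ and $(3\ln M+C)/M\le C\lambda_g$.

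*Proof of (a).* Since $S_-\ge0$, Eqs. (3) and (19) imply (6). Now let $|0\rangle$ be any ground state and $|m\rangle$ any eigenstate of $K$. Then

$$G(q,\beta/2)\ge\frac{e^{-\beta E_0}}Z\,|\langle m|n_{-q}|0\rangle|^2\,e^{-\beta(E_m-E_0)/2}.$$

The prefactor has a positive limit as $\beta\to\infty$. By (19), the matrix element vanishes whenever $E_m-E_0<\Delta$. ∎

### C. Frequency power moments

*Proof of (b).* Let $\langle\omega^k\rangle$ denote the moments of $S_-$ at $T=0$. Let $\partial$ and $p_\parallel$ be the derivative and momentum along $q$. The first and third sum rules [4,15] give $\langle\omega\rangle=q^2/2$ and

$$\frac{\langle\omega^3\rangle}{\langle\omega\rangle}=\frac{q^4}4+\frac{3q^2}{\langle N\rangle}\Big\langle\sum_ip_{i\parallel}^2\Big\rangle+\frac{2g}{\langle N\rangle}\Big\langle\sum_{i<j}\big(1-\sigma_i\sigma_j\cos q\cdot x_{ij}\big)\,\partial^2V_{ij}\Big\rangle .\tag{20}$$

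The vacuum has zero energy, so $\langle K_0+U\rangle\le\kappa\sqrt g\,\langle N\rangle$ in the ground state. By Lemma 1, both $\langle K_0\rangle$ and $g\langle\sum b_i\rangle$ are at most $C\sqrt g\,\langle N\rangle$.

For $|q|\le1$, the first two terms of (20) are therefore at most $C\sqrt g$. So is the equal-color part of the last term, since its summands are bounded by $Cq^2r^{-3}$.

The opposite-color summand is $\phi=(1+\cos q\cdot x)\,\partial^2V_{12}$. Both factors have nonnegative Fourier coefficients, so $\sum_{i,j}\sigma_i\sigma_j\phi_{ij}\ge0$. Equivalently,

$$\sum_{i<j,\ \sigma_i\ne\sigma_j}\phi_{ij}\le\frac N2\,\phi(0)+\sum_{i<j,\ \sigma_i=\sigma_j}\phi_{ij}.$$

Here $\phi(0)=24+O(L^{-5})$ and $|\phi|\le Cr^{-3}$. We obtain

$$\langle\omega^3\rangle/\langle\omega\rangle\le\omega_0^2+C\sqrt g .\tag{21}$$

Hence some spectral weight lies at or below $\omega_0+C$.

By (a), the variable $\omega^2-\Delta^2$ is nonnegative under the probability measure $\omega S_-\,d\omega/\langle\omega\rangle$. By (21), its mean is at most $C\lambda_g\omega_0^2$. It exceeds $2\alpha\omega_0^2$ when $\omega>(1+\alpha)\omega_0$. Markov's inequality completes the proof. ∎

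### D. Superfluid response

*Proof of (c).* Orient the $+$ lines forward and the $-$ lines backward in time, as is done for unpaired spins in Ref. [9]. Replace each dimer by two short segments. One runs from its $+$ to its $-$ initial point, and the other from its $-$ to its $+$ final point. The resulting closed loops have total spatial winding $W_1-W_2$.

By condition 1, two consecutive segments form a trivial loop. A winding loop must therefore follow single lines through a path of at least $cL/\ell$ distinct neighboring bad blocks. By Lemma 3, any $j$ given blocks are all bad with probability at most $(Ce^{-20M})^j$. Counting such paths gives

$$\operatorname{Prob}(W_1\ne W_2)\le nL^2e^{-cL/\ell}.\tag{22}$$

Let $W$ be one component of $W_1-W_2$. The factor $e^{aLW}$ is generated by an imaginary vector potential of opposite sign in the two layers. The resulting Hamiltonian has real part $K-a^2N/2$. Inequality (23) of Appendix B gives

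$$\langle e^{aLW}\rangle\le Z^{-1}\operatorname{Tr}e^{-\beta(K-a^2N/2)}\le e^{C\beta a^2L^2}\qquad(a^2\le c\sqrt g).$$

The last step uses $N\le C\sum_Q(1+h_Q)$ and Lemma 2. Taking $a=\pm1/(L\sqrt\beta)$ yields $\langle W^4\rangle\le C\beta^2$. The Cauchy–Schwarz inequality, (22) and $n\le\beta\omega_0$ give the stated bound on $f_-$.

Finally, translation invariance gives $f_+=1-\beta\langle P^2\rangle/2\langle N\rangle$, where $P$ is the total momentum. The ground state in each particle-number sector is unique and positive, so it has $P=0$. The spectrum in a finite box is discrete, and hence $f_+\to1$ as $\beta\to\infty$. Equation (4) gives $\gamma_s\ge1/2$. ∎

## VI. Conclusion

The optical out-of-phase branch seen in finite simulations [4,5] has a true gap at strong binding, uniformly in the system size. No acoustic branch or weak continuum survives below it at $T=0$. At finite temperature the weight below the gap obeys the activated bound (6).

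Two conclusions drawn from those simulations need qualification.

First, the threshold is the dimer vibration quantum. Its ratio to the binding energy $E_b\simeq2U_0$ tends to zero as $\sqrt{6/U_0}$. The identification of the threshold with $E_b$ in Ref. [5], based on data at $U_0=5$, cannot persist as the spacing goes to zero.

Second, the acoustic weight vanishes in the ground state although $\gamma_s\ge1/2$. The linear relation of Ref. [4] may describe the simulated crossover, but the out-of-phase spectrum is not a general measure of inlayer superfluidity.

The proof is asymptotic. We have not estimated $g_*$, and the theorem should not be applied quantitatively at the simulated couplings $U_0\lesssim9$. It does not treat the partially superfluid region near the dimerization transition. The bound on $\gamma_s$ takes $T\to0$ before $L\to\infty$ and does not assert condensation of the dimers.

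## Appendix

### A. Range of the chemical potential

Place one particle of each color at every site of a square lattice with spacing between $g^{1/6}/5$ and $g^{1/6}/4$. Use smooth wave packets supported within radius $g^{-1/4}$. There are $N_d\ge16L^2g^{-1/3}$ pairs. The kinetic, internal and mutual energies are each at most $C\sqrt g$ per pair. Thus $\langle K_0+U\rangle\le\kappa\sqrt g\,N_d$ with an absolute constant $\kappa\ge1$.

At $\mu=\kappa\sqrt g$, the variational principle gives $\ln Z\ge\beta\kappa\sqrt g\,N_d$. At $\mu=-\sqrt g$, the bound $U\ge0$ permits comparison with the ideal gas:

$$\ln Z\le C(1+L^2T)e^{-\beta\sqrt g}\le\tfrac12\beta\kappa\sqrt g\,N_d .$$

Convexity of $\ln Z$ in $\mu$ implies $\langle N\rangle\ge N_d/4$ at $\mu=\kappa\sqrt g$, that is, $\rho\ge2g^{-1/3}$. Since $\rho$ is nondecreasing in $\mu$, condition (5) forces $\mu\le\kappa\sqrt g$. The conclusion also holds in the limit $T\to0$.

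### B. Fluctuations in imaginary time

For a sectorial operator $\mathcal A$, the Schatten norms satisfy

$$\|e^{-t\mathcal A}\|_p\le\|e^{-t\operatorname{Re}\mathcal A}\|_p .\tag{23}$$

To see this, apply $\|e^{-t\mathcal A}\|\le e^{-t\inf\operatorname{Re}\mathcal A}$ to every exterior power. This bounds the products of the largest singular values, and (23) follows by majorization.

For each $B\in\mathcal S'$, choose one of its three functions, denoted $F_B$, a subinterval $I_B$ of its slab, and a real number $\gamma_B$. Let $\delta F_B$ be the increment of $F_B$ over $I_B$. We claim that

$$\Big\langle\exp\sum_B\gamma_B\,\delta F_B\Big\rangle\le\exp\Big(C_0\sum_B\gamma_B^2|I_B|\Big)\tag{24}$$

with an absolute constant $C_0$.

Cut the time circle at all interval endpoints. On a piece of length $t$ the propagator is $e^{-\Gamma}e^{-tK}e^{\Gamma}$, where $\Gamma=\sum\gamma_BF_B$ runs over the intervals that cover the piece. As in the Combes–Thomas method [16], its generator has real part $K-\frac12|\nabla\Gamma|^2$.

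Almost everywhere, $\nabla F_B$ is bounded and involves at most two particles, both within $11\ell$ of $c_Q$. Bounded overlap gives $|\nabla\Gamma|^2\le C\sum\gamma_B^2$, regardless of the particle number. Hölder's inequality for traces, with (23) and $p=\beta/t$, proves (24).

If a continuous function varies by more than $s$ on a slab, then for some $j\ge0$ its increment on a dyadic subinterval of length $2^{-j}\tau_0$ exceeds $s_j=cs\,2^{-j/4}$ in absolute value. Therefore

$$\mathbf 1(B\text{ fast})\le\sum_{F,\,j,\,I,\,\pm}\exp\big(\pm\gamma_j\,\delta F-\gamma_js_j\big),\qquad\gamma_j=\frac{2^js_j}{2C_0\tau_0}.$$

Multiply these inequalities over $B\in\mathcal S'$ and apply (24) to each term. The result factorizes. Since $s^2=M^2\tau_0$, each block contributes at most

$$6\sum_{j\ge0}2^j\exp\big(-cM^22^{j/2}\big)\le e^{-c'M^2}.$$

This proves (14).
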